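\documentclass[a4paper,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\id}{\mathrm{d}}
\newcommand{\caC}{{\mathcal C}}
\newcommand{\caD}{{\mathcal D}}
\newcommand{\caK}{{\mathcal K}}
\newcommand{\caS}{{\mathcal S}}
\newcommand{\caT}{{\mathcal T}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{Sharp dynamical fluctuations and condensation for semi-Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor tending to one, the joint law of the occupation times and the currents of a finite semi-Markov process in the regime of large deviations. The waiting times may depend on the direction of the jump and may have power law, lognormal or stretched exponential tails. A fluctuation selects a set of condensed states, in each of which one sojourn takes a finite fraction of the observation time. The factor in front of the known exponential consists of a sum over spanning trees, a determinant, one tail factor per condensed state, and a power of time fixed by the numbers of bonds and of condensed states. We also find the probability that a condensate is the first or the last sojourn. Closed expressions are given for driven random walks on the ring.
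\end{abstract}

\maketitle

\section{Introduction}

A mesoscopic system that is observed through a few of its states remembers what has happened inside them. A molecular motor runs through hidden conformations between two steps, and a carrier in a disordered medium rests in traps of very different depths. Semi-Markov processes are the simplest models of such memory. Their waiting times need not be exponential, may be broadly distributed, and may depend on where the next jump goes.

Two basic records of an observation of length $T$ are the fractions of time $\mu$ spent in the states and the currents $j$ between them. Maes, Neto\v{c}n\'y and Wynants \cite{mnw} derived the law $e^{-TI(\mu,j)}$ for their joint fluctuations when the waiting times do not depend on the direction. Rigorous large deviation principles, heavy tails included, were then obtained in \cite{lmz,mz,fag}. See \cite{sk,ped} for direction dependent waiting times and \cite{jjw} for countably many states. All these results concern the logarithm of the probability. For heavy tails $I$ can vanish on whole regions, and there they say only that the probability is not exponentially small.

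Sharper results exist in more special settings. Exact asymptotics are known under Cram\'er-type conditions for renewal-reward processes \cite{chi,bm}, and for light-tailed lattice functionals of semi-Markov chains \cite{lmpy}. For Markov jump processes there are finite-time formulas \cite{pol,hkst}. Heavy tails are well understood for sums of independent variables \cite{nag,dds,ber}, where they cause condensation \cite{emz}. They have also been studied for renewal and two-state processes \cite{wsdb,hln} and for switching diffusions \cite{gsms}. We know of no sharp result for the joint statistics on a general network outside the Cram\'er zone.

The purpose of this paper is to give that result, with light and heavy tails in one formula. If the network has $M$ bonds and the fluctuation condenses on a set $\caC$ of states, the joint density is asymptotically
\[
 \text{const}\times T^{-(M-|\caC|)/2}\prod_{x\in\caC}\bigl[T\,r_x(Tc(x))\bigr]\;e^{-TI(\mu,j)}
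\]
Here $r_x$ is the subexponential part of the waiting time density at $x$, and $c(x)$ is the fraction of time taken by the long sojourn there. We compute $\caC$, $c$ and the constant. Stretched exponential tails with exponent at least $1/2$ are treated through a $T$-dependent saddle point.

Section \ref{sm} fixes the notation. Section \ref{fluct} contains the main result, its derivation and the comparison with Markov processes. Section \ref{str} deals with the remaining stretched exponentials, and Section \ref{exa} with walks on the ring. The estimates on sums of waiting times are proved in the Appendix.

\section{Semi-Markov process}\label{sm}

\subsection{Definitions and notation}

There are $N\geq2$ states. The kernel $Q(x,y;t)$ is the density for leaving $x$ after a time $t$ by a jump to $y\neq x$. Put
\[
 p(x,y)=\int_0^\infty Q(x,y;t)\,\id t,\qquad
 \Lambda(x,y;t)=\int_t^\infty Q(x,y;s)\,\id s,\qquad
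 \Lambda(x;t)=\sum_y\Lambda(x,y;t)
\]
and let $1/\bar\lambda(x)$ be the mean waiting time at $x$. We assume that $p(x,y)>0$ if and only if $p(y,x)>0$, and that the resulting graph, with $M$ bonds, is connected. Arrays $z(x,y)$ are indexed by the $2M$ oriented edges, and we write $z(x)=\sum_yz(x,y)$ and $|z|=\sum_{x,y}|z(x,y)|$. For antisymmetric arrays $j\cdot\phi=\frac12\sum_{x,y}j(x,y)\phi(x,y)$, and for functions of the state $\mu\cdot\Delta=\sum_x\mu(x)\Delta(x)$. Further,
\[
 \hat Q(x,y;s)=\int_0^\infty Q(x,y;t)e^{st}\,\id t,\qquad
 \theta(x)=\sup\Bigl\{s:\sum_y\hat Q(x,y;s)<\infty\Bigr\}\in[0,\infty]
\]
Throughout, $Q(x,y;\cdot)$ has for every edge positive mass in each interval $(0,\epsilon)$ and lies in $L^\nu(0,1)$ for some $\nu\in(1,2]$. Also, $e^{st}Q(x,y;t)$ is bounded on $[1,\infty)$ for every $s<\theta(x)$.

The process starts in a state $a$, and its first sojourn has kernel $Q_0$. We allow a fresh start, $Q_0=Q$, and the start with stationary age used in \cite{mnw}, $Q_0(a,y;t)=\bar\lambda(a)\Lambda(a,y;t)$, which requires a finite mean. We set $\varsigma=0$ in the first case and $\varsigma=1$ in the second. A path with states $a=x_0,\ldots,x_n=b$ and sojourn times $t_0+\cdots+t_n=T$ has density
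\begin{equation}\label{path}
 Q_0(x_0,x_1;t_0)\,Q(x_1,x_2;t_1)\cdots Q(x_{n-1},x_n;t_{n-1})\,\Lambda(x_n;t_n)
\end{equation}
Let $L(x)$ be the time spent in $x$ and $J(x,y)$ the net number of jumps from $x$ to $y$, so that
\begin{equation}\label{div}
 \sum_yJ(x,y)=\one_{x=a}-\one_{x=b}
\end{equation}
Our object is $P_T^{ab}(L,J)$, the probability of ending in $b$ with current $J$, as a density in $N-1$ of the coordinates of $L>0$. It is defined pointwise by summing and integrating \eqref{path}. Other initial laws, such as the stationary one, follow by averaging over $a$.

\subsection{Waiting time tails}

We say that $x$ has a \emph{regular tail} if $\theta(x)<\infty$ and there are a function $r_x=e^{-g_x}$, with $g_x$ continuously differentiable, and numbers $\kappa(x,y)\geq0$, not all zero, such that as $t\to\infty$
\begin{equation}\label{tail}
 \frac{e^{\theta(x)t}Q(x,y;t)}{r_x(t)}\to\kappa(x,y),\qquad
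 tg_x'(t)\to1+\alpha(x)\in(2,\infty],\qquad
 \beta(x):=\limsup\frac{tg_x'(t)}{g_x(t)}<1
\end{equation}
Power laws $t^{-1-\alpha}$ with $\alpha>1$ and slowly varying corrections have $\beta(x)=0$. Lognormal tails have $\alpha(x)=\infty$ and $\beta(x)=0$. Tails $t^\gamma e^{-t^\beta}$ with $0<\beta<1$ have $\alpha(x)=\infty$ and $\beta(x)=\beta$. Any of these may be multiplied by an exponential.

Put $\iota(x)=1/\alpha(x)$ if $\theta(x)=0$, and $\iota(x)=0$ otherwise. Then
\begin{equation}\label{surv}
 \frac{e^{\theta(x)t}\Lambda(x,y;t)}{t\,r_x(t)}\to\iota(x)\,\kappa(x,y)
\end{equation}
For $\theta(x)=0$ this is l'H\^opital's rule. For $\theta(x)>0$ the numerator is $O(r_x(t))$, since $r_x$ is eventually decreasing.

\subsection{Counting paths}

A walk on the graph is determined by its starting point and by the ordered list of exits from each state. The number of walks from $a'$ to $b$ with $n(x,y)$ jumps along $(x,y)$ is therefore
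\begin{equation}\label{count}
 \chi(n)\prod_x\frac{n(x)!}{\prod_yn(x,y)!},\qquad0\leq\chi(n)\leq1
\end{equation}
Suppose that all $n(x)>0$ and that $\sum_y[n(x,y)-n(y,x)]=\one_{x=a'}-\one_{x=b}$. Whittle's formula \cite{whi}, combined with the matrix-tree theorem, then gives
\begin{equation}\label{whittle}
 \chi(n)=\sum_{\mathsf t}\prod_{(x,y)\in\mathsf t}\frac{n(x,y)}{n(x)}
\end{equation}
where $\mathsf t$ runs over the spanning trees directed towards $b$. This counting also underlies the Markov results \cite{pol,hkst}.

\section{Dynamical fluctuations}\label{fluct}

\subsection{Scope}

We consider probability laws $\mu>0$ and antisymmetric $j$ with $\sum_yj(x,y)=0$, and we ask for $P_T^{ab}(T\mu,J)$ when $J-Tj$ is bounded. Following \cite{mnw}, we tilt the kernel by an antisymmetric forcing $\phi$ (there called $F/2$) and a function $\Delta$. Define
\begin{equation}\label{rate}
 Z_x=\sum_ye^{\phi(x,y)}\hat Q(x,y;\Delta(x)),\qquad
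 I(\mu,j)=\sup\bigl\{\mu\cdot\Delta+j\cdot\phi:\ Z_x\leq1\text{ for all }x\bigr\}
\end{equation}
This is a dual form of the rate function of \cite{mz,fag}. We claim nothing new at exponential order, and we do not use those results.

Call $(\mu,j)$ \emph{active} if $j\neq0$, or if some maximizer in \eqref{rate} has $\Delta(x)<\theta(x)$ at some state. All pairs are active as soon as one state has $\theta(x)=\infty$ or $\sum_y\hat Q(x,y;\theta(x))=\infty$, as for exponential or gamma waiting times. Our results are about active pairs. We do not treat the remaining zero-current pairs, laws $\mu$ with a vanishing entry, or the crossover in which a condensate fraction tends to zero with $T$.

\subsection{The modified process}

When all $Z_x=1$, the function $Q(x,y;t)e^{\phi(x,y)+\Delta(x)t}$ is again a kernel. Write it as $p^*(x,y)f_{xy}(t)$, where $f_{xy}$ is a probability density with mean $m(x,y)$ and variance $\sigma^2(x,y)$, and let $m(x)=\sum_yp^*(x,y)m(x,y)$. We look for $(\phi,\Delta,k,c)$ with $k(x)>0$ and $c(x)\geq0$ such that
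\begin{equation}\label{sys}
\begin{gathered}
 Z_x=1,\qquad k(x,y)=k(x)p^*(x,y),\qquad j(x,y)=k(x,y)-k(y,x),\\
 \mu(x)=k(x)m(x)+c(x),\qquad c(x)=0\ \text{ if }\ \Delta(x)<\theta(x)
\end{gathered}
\end{equation}

\begin{proposition}\label{prop}
The supremum in \eqref{rate} is attained. For an active pair, \eqref{sys} has exactly one solution. It depends continuously on the pair, and $I(\mu,j)=\mu\cdot\Delta+j\cdot\phi$.
\end{proposition}

\noindent\emph{Proof.}
The feasible set is convex, and it is closed by Fatou's lemma. Let $\Delta_-=\max_x\max(-\Delta(x),0)$. Keeping only $t\leq\epsilon$ in $Z_x\leq1$ and using antisymmetry gives $|\phi(x,y)|\leq C_\epsilon+\epsilon\Delta_-$. Keeping only $t\geq t_1$, for a small fixed $t_1$, gives $\Delta(x)\leq C(1+|\phi|)$. The objective is thus at most $C'_\epsilon-(\min\mu-C'\epsilon)\Delta_-$. For small $\epsilon$ this shows that maximizers exist and are bounded, locally uniformly in $(\mu,j)$.

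The point $\phi=0$, $\Delta=-1$ is strictly feasible. By the Kuhn--Tucker theorem \cite[\S28]{roc} there are $k(x)\geq0$ such that every maximizer satisfies $k(x)(Z_x-1)=0$ and maximizes
\begin{equation}\label{lag}
 \mu\cdot\Delta+j\cdot\phi-\sum_xk(x)(Z_x-1)
\end{equation}
over the set where all $Z_x$ are finite. Differentiation in $\phi$ gives the equation for $j$. Differentiation from the left in $\Delta(x)$ gives $k(x)m(x)\leq\mu(x)$, with equality if $\Delta(x)<\theta(x)$. Since $j$ is conserved, $\sum_yk(x,y)=\sum_yk(y,x)$. By connectedness the $k(x)$ are then all positive or all zero, and the latter is impossible for an active pair. This proves \eqref{sys}.

Conversely, a solution of \eqref{sys} maximizes the concave function \eqref{lag} and hence solves \eqref{rate}. For $k>0$ that function is strictly concave, because the waiting times have densities. So $(\phi,\Delta)$ is unique. The vector $k$ is invariant for $p^*$, which fixes it up to a scalar. The scalar is fixed by $j\neq0$, or by $\mu(x)=k(x)m(x)$ at a state with $\Delta(x)<\theta(x)$.

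Along a convergent sequence of pairs the maximizers are bounded, and their limit points are maximizers. So they converge. Then $p^*$ and $m$ converge by dominated convergence, and $k$ and $c$ converge by their determination above. \hfill$\square$

\medskip
We call $x$ \emph{condensed} if $c(x)>0$, \emph{fluid} if $\Delta(x)<\theta(x)$, and \emph{critical} otherwise. The set of condensed states is $\caC$. The modified process of \cite{mnw} corresponds to $c\equiv0$. By uniqueness, it does not exist when $\caC\neq\emptyset$.

One observation will be used repeatedly. If $j=0$, fix a fluid state $x_0$. Then, for symmetric arrays $z$,
\begin{equation}\label{inj}
 z(x,y)=z(x)p^*(x,y)\ \text{ on all edges},\quad
 \one_{j=0}\sum_ym(x_0,y)z(x_0,y)=0\quad\Longrightarrow\quad z=0
\end{equation}
Indeed, symmetry makes $z(\cdot)$ invariant for $p^*$, so $z$ is a multiple of $k$. If $j\neq0$, then $k$ is not symmetric. If $j=0$, the second condition forces the multiple to vanish.

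\subsection{Joint occupation-current statistics}

For $x\notin\caC$ let $v(x)=\sum_yk(x,y)\sigma^2(x,y)$. On symmetric arrays, with one coordinate per bond, consider the quadratic form
\begin{equation}\label{H}
 H(z)=\sum_{x,y}\frac{[z(x,y)-p^*(x,y)z(x)]^2}{k(x,y)}
 +\sum_{x\notin\caC}\frac1{v(x)}\Bigl[\sum_ym(x,y)z(x,y)\Bigr]^2
\end{equation}
It is positive definite by \eqref{inj}. With $\det H$ the determinant of its $M\times M$ matrix, put
\[
 \caD=\det H\;\frac{\prod_{x,y}k(x,y)\prod_{x\notin\caC}v(x)}{\prod_xk(x)},\qquad
 \caT=\sum_{\mathsf t}\prod_{(x,y)\in\mathsf t}p^*(x,y)
\]
where the trees are again directed towards $b$. The two ends of the time interval enter through
\[
 A(y)=e^{\phi(a,y)}\int_0^\infty Q_0(a,y;t)e^{\Delta(a)t}\,\id t,\qquad
 A=\sum_yA(y),\qquad
 B=\int_0^\infty\Lambda(b;t)e^{\Delta(b)t}\,\id t
\]
These are finite because the $m(x)$ are. Finally, for $x\in\caC$ let $\kappa^*(x)=\sum_y\kappa(x,y)e^{\phi(x,y)}$ and
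\begin{equation}\label{w}
 w(x)=k(x)\kappa^*(x)
 +\one_{x=a}\,\frac{\varsigma\,c(x)\iota(x)\bar\lambda(x)\kappa^*(x)}{A}
 +\one_{x=b}\,\frac{c(x)\iota(x)\kappa(x)}{B}
\end{equation}

\begin{theorem}\label{main}
Let $\caK$ be a compact set of active pairs that all have the same set $\caC$. Assume that every $x\in\caC$ has a regular tail with $\beta(x)<1/2$. If a state $x$ is critical for some pair in $\caK$, assume that the functions $e^{\theta(x)t}Q(x,y;t)$ are bounded on $[1,\infty)$ and have finite second moments. Then, as $T\to\infty$,
\begin{equation}\label{sharp}
 P_T^{ab}(T\mu,J)=(1+o(1))\,
 \frac{A\,B\,\caT\,e^{-\phi\cdot(J-Tj)}}{\sqrt{\caD\,(2\pi T)^{M-|\caC|}}}\,
 \prod_{x\in\caC}\bigl[T\,w(x)\,r_x(Tc(x))\bigr]\;e^{-TI(\mu,j)}
\end{equation}
uniformly over $(\mu,j)\in\caK$ and over integer currents $J$ obeying \eqref{div} with $J-Tj$ bounded.
\end{theorem}

A state with $\theta(x)=\infty$ or $\int te^{\theta(x)t}\sum_yQ(x,y;t)\,\id t=\infty$ is always fluid. This includes phase-type laws and laws with infinite mean. If every other state has a regular tail with $\alpha(x)>2$ and $\beta(x)<1/2$, then \eqref{sharp} holds at \emph{every} $\mu>0$ and $j\neq0$, also on the phase boundaries.

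\subsection{Derivation}\label{der}

It suffices to consider a sequence $T\to\infty$ along which the pair converges in $\caK$. All quantities in \eqref{sys} then converge, and we suppress their dependence on $T$. The cases $j=0$ and $j\neq0$, and the words fluid and critical, refer to the limit. The letter $C$ denotes constants that may change from line to line.

Let $a'$ be the state after the first jump, and let $n$ count the later jumps. Then $n(x,y)-n(y,x)$ is fixed by $J$ and $a'$, which leaves one free integer per bond. Tilting each factor in \eqref{path} and using \eqref{count} gives the exact formula
\begin{equation}\label{rep}
 P_T^{ab}(T\mu,J)=e^{-T\mu\cdot\Delta-\phi\cdot J}\,B\sum_{a'}A(a')\sum_n\chi(n)\,\pi(n)\prod_xh_x(n)
\end{equation}
where
\[
 \pi(n)=\prod_xn(x)!\prod_y\frac{p^*(x,y)^{n(x,y)}}{n(x,y)!}
\]
Here $h_x(n)$ is the density at $T\mu(x)$ of a sum of independent variables. For each $y$ there are $n(x,y)$ \emph{bulk} variables with density $f_{xy}$. In addition there are at most two \emph{boundary} variables: one with density proportional to $Q_0(a,a';t)e^{\Delta(a)t}$ if $x=a$, and one with density proportional to $\Lambda(b;t)e^{\Delta(b)t}$ if $x=b$. An empty sum gives $h_x=0$.

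Write $n=Tk+\sqrt T\,z$ and $\zeta(x)=\sum_ym(x,y)z(x,y)$. Call $n$ \emph{central} if $|n-Tk|\leq\epsilon T$, for a small fixed $\epsilon$. Put
\[
 h_x^\circ=(2\pi Tv(x))^{-1/2}\quad(x\notin\caC),\qquad
 h_x^\circ=T\,w_{a'}(x)\,r_x(Tc(x))\quad(x\in\caC)
\]
where $w_{a'}$ is \eqref{w} with $\kappa^*(a)/A$ in the middle term replaced by $\kappa(a,a')e^{\phi(a,a')}/A(a')$. The Appendix proves the following estimates.
\begin{enumerate}
\item[(i)] For all $n$, $h_x(n)\leq Ce^{o(1)(|n|+T)}$.
\item[(ii)] For central $n$, $h_x(n)\leq Ch_x^\circ e^{o(1)|z|^2}$.
\item[(iii)] Uniformly for bounded $z$, the ratio $h_x(n)/h_x^\circ$ equals $e^{-\zeta(x)^2/2v(x)}+o(1)$ if $x\notin\caC$, and $1+o(1)$ if $x\in\caC$.
\item[(iv)] For fluid $x$, (i) and (ii) hold with the extra factor $\exp[-T\zeta(x)^2/C(|n|+T)]$.
\end{enumerate}

The multinomial factor obeys $\pi(n)\leq e^{-D(n)}$, where by Pinsker's inequality
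\[
 D(n):=\sum_{x,y}n(x,y)\log\frac{n(x,y)}{n(x)p^*(x,y)}
 \geq\frac{T}{2|n|}\sum_{x,y}[z(x,y)-p^*(x,y)z(x)]^2
\]
The antisymmetric part of $z$ is $O(T^{-1/2})$. So \eqref{inj} implies, for large $T$,
\begin{equation}\label{coer}
 D(n)+\one_{j=0}\frac{T\zeta(x_0)^2}{C(|n|+T)}\geq\frac{|n-Tk|^2}{C'(|n|+T)}-C'
\end{equation}
For noncentral $n$ we have $|n-Tk|\geq(|n|+T)/C$. By (i), (iv) and \eqref{coer}, these $n$ contribute at most $e^{-T/C}$ to the inner sum in \eqref{rep}. This is negligible, since $\prod_xh_x^\circ=e^{-o(T)}$.

For central $n$, Stirling's formula gives $\pi(n)\leq C\pi^\circ e^{-D(n)}$, with
\[
 \pi^\circ=(2\pi T)^{N/2-M}\Bigl[\prod_xk(x)\Big/\prod_{x,y}k(x,y)\Bigr]^{1/2}
\]
By (ii), (iv) and \eqref{coer}, the summand divided by $\pi^\circ\prod_xh_x^\circ$ is at most $Ce^{-|z|^2/C}$.

Now let $z$ be bounded. Then $\pi(n)\sim\pi^\circ e^{-D(n)}$, and $2D(n)$ equals the first sum in \eqref{H} up to $o(1)$. Also $\chi(n)=\caT+o(1)$ by \eqref{whittle}. Together with (iii), the normalized summand is $\caT e^{-H(z)/2}+o(1)$.

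The symmetric part of $z$ runs through a translate of $T^{-1/2}{\mathbb Z}^M$. By dominated convergence of Riemann sums, the inner sum in \eqref{rep} is asymptotic to
\[
 \caT\,\pi^\circ\,(2\pi T)^{M/2}(\det H)^{-1/2}\prod_xh_x^\circ
\]
Only $w_{a'}(a)$ depends on $a'$, and $\sum_{a'}A(a')w_{a'}(a)=Aw(a)$. Collecting the factors gives \eqref{sharp}. \hfill$\square$

\subsection{Condensate statistics}

The same computation describes the paths that realize the fluctuation.

\begin{corollary}
Fix a pair as in Theorem \ref{main}, and condition on $a$, $b$, $J$ and $L=T\mu$. As $T\to\infty$:
\begin{enumerate}
\item[(a)] The array $(n-Tk)/\sqrt T$ converges in law to the symmetric Gaussian array with density proportional to $e^{-H(z)/2}$.
\item[(b)] With probability tending to one, each $x\in\caC$ has one sojourn of length $Tc(x)+o(T)$, and all other sojourns have length $o(T)$.
\item[(c)] The long sojourn in $x$ is an interior one, the first one or the last one with limiting probabilities given by the three terms of \eqref{w}, divided by $w(x)$.
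\end{enumerate}
\end{corollary}

Indeed, the terms of \eqref{rep} are proportional to the conditional law of $(a',n)$, so (a) was shown above. Given $(a',n)$, the sojourn times in different states are independent, each family being conditioned on its sum. For bounded $z$ and any small $\delta>0$, the Appendix splits $h_x(n)$ according to which variables exceed $\delta T$. That splitting gives (b) and (c).

For a pure power law, the first or last sojourn alone thus competes with all interior sojourns together. The prefactor then depends on the initial age, and the dependence does not fade with $T$.

\subsection{Comparison with Markov processes}

For direction independent waiting times, $\sigma^2(x,y)=\sigma^2(x)$ and $m(x,y)=m(x)$, and \eqref{H} becomes
\[
 H(z)=\sum_{x,y}\frac{z(x,y)^2}{k(x,y)}
 +\sum_x\Bigl(\one_{x\notin\caC}\frac{m(x)^2}{\sigma^2(x)}-1\Bigr)\frac{z(x)^2}{k(x)}
\]
The second sum couples the bonds that meet at a state. It extends the nonlocality found for small fluctuations in \cite{mnw} to arbitrary fluctuations. A condensed state enters as if its waiting time had infinite variance.

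For a Markov process the second sum vanishes, $A=1$ and $B=m(b)$. Then \eqref{sharp} reduces to
\[
 P_T^{ab}(T\mu,J)\sim
 \frac{\sum_{\mathsf t}\prod_{(x,y)\in\mathsf t}k(x,y)/\mu(x)}
 {\prod_{\text{bonds}}\sqrt{2\pi T[k(x,y)+k(y,x)]}}\;e^{-TI(\mu,j)-\phi\cdot(J-Tj)}
\]
For symmetric rates this is the large time form of the product of Bessel functions in \cite{hkst}.

\section{Stretched exponential waiting times}\label{str}

Let $\caS$ be the set of $x\in\caC$ with $\beta(x)\geq1/2$. At such a state $r_x$ can vary appreciably on the scale $\sqrt T$ of the Gaussian fluctuations. As for sums of independent variables \cite{nag}, the saddle point must then be moved.

Fix $\delta>0$. The \emph{shifted system} is \eqref{sys} with $c(x)=0$ for $x\notin\caC$ and $\Delta(x)=\theta(x)$ for $x\in\caC\setminus\caS$. For $x\in\caS$, the integrals defining $Z_x$, $p^*$ and $m$ are restricted to $t\leq\delta T$, and
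\begin{equation}\label{shift}
 \Delta(x)=\theta(x)+g_x'(Tc(x))
\end{equation}

\begin{theorem}\label{second}
Fix an active pair without critical states. Assume that all $x\in\caC$ have regular tails, and that $t^2g_x''(t)=O(g_x(t))$ for $x\in\caS$. For small $\delta$ and large $T$ the shifted system has a solution $(\phi_T,\Delta_T,k_T,c_T)$ that converges to the solution of \eqref{sys}. With any such solution, \eqref{sharp} holds after replacing $e^{-TI(\mu,j)}\prod_{x\in\caC}r_x(Tc(x))$ by
\[
 e^{-T(\mu\cdot\Delta_T+j\cdot\phi_T)}\prod_{x\in\caC}r_x(Tc_T(x))\,e^{Tc_T(x)[\Delta_T(x)-\theta(x)]}
\]
All other factors keep their unshifted values.
\end{theorem}

\noindent\emph{Proof.}
For $x\in\caS$ write $\Delta(x)=\theta(x)+u(x)$, with $0\leq u(x)\leq Kg_x(T)/T$ and $K$ large. By \eqref{small} in the Appendix, for small $\delta$ we have $e^{u(x)t}r_x(t)\leq r_x(t)^{1/2}$ on $[t_0,\delta T]$. The truncated moments therefore converge to the unshifted ones, uniformly in $u$.

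Regard the truncated values $\hat Q(x,y;\Delta(x))$, $x\in\caS$, as parameters. The remaining equations say that \eqref{lag} is stationary in $\phi$, $(\Delta(x))_{x\notin\caC}$ and $k$. Up to sign, their Jacobian at the unshifted solution is the Hessian of $\sum_xk(x)Z_x$, bordered by the gradients of the $Z_x$. The Hessian is positive definite. The gradients are linearly independent, since a relation with coefficients $e(x)$ gives an array $e(x)p^*(x,y)$ to which \eqref{inj} applies. The Jacobian is thus invertible.

The implicit function theorem now gives a solution that is continuous in $u$ and converges to the unshifted one, uniformly in $u$. Define $c_u(x)=\mu(x)-k(x)m(x)$ from it. Since $g_x'(t)\leq g_x(t)/t$ for large $t$, the map $u\mapsto(g_x'(Tc_u(x)))_{x\in\caS}$ sends the box of allowed $u$ into itself when $K$ is large. Brouwer's theorem gives \eqref{shift}.

Formula \eqref{rep} remains exact with the shifted parameters. For $x\in\caS$ we normalize each bulk and boundary factor by its mass on $[0,\delta T]$, and $h_x(n)$ is the convolution of the full, untruncated factors. Appendix \ref{a3} proves (i)--(iii) for these states, with $r_x(Tc(x))$ in $h_x^\circ$ replaced by $r_x(Tc_T(x))e^{Tc_T(x)u(x)}$. The estimates at the other states are unchanged. Section \ref{der} uses only (i)--(iv), the equations for $j$ and $\mu$, and the convergence of the parameters. So it applies again. \hfill$\square$

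\section{Examples}\label{exa}

Take a ring of $N\geq3$ sites with $Q(x,x+1;t)=pQ_+(t)$ and $Q(x,x-1;t)=qQ_-(t)$, where $p+q=1$. Then $M=N$, and $j$ is a single number.

\subsection{Direction dependent walk on the ring}

Let $\mu$ be uniform and all states fluid. By uniqueness, the solution of \eqref{sys} is translation invariant. Denote the modified jump probabilities by $p_*,q_*$, the modified means and variances by $m_\pm,\sigma_\pm^2$, and put $\sigma^2=p_*\sigma_+^2+q_*\sigma_-^2$. The matrix of $H$ is circulant, and
\[
 \caT=\sum_{i=0}^{N-1}p_*^iq_*^{N-1-i},\qquad
 \caD=k^N\prod_{\omega^N=1}\Bigl[\sigma^2|q_*-p_*\omega|^2+p_*q_*|m_++m_-\omega|^2\Bigr]
\]
This covers the walk with $Q_\pm(t)=\lambda_\pm e^{-\lambda_\pm t}$, which arises in \cite{mnw} by coarse-graining and lies outside the direction independent theory developed there. For it, $m_\pm=\sigma_\pm=1/(\lambda_\pm-\Delta)$.

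\subsection{Power law walk on the ring}

Let $p>q$, and let $Q_\pm=Q$ be regularly varying with index $-1-\alpha$, where $\alpha>1$. Take any $\mu$ and $j$ with
\[
 0<|j|<(p-q)\,\bar\lambda\,\min_x\mu(x)
\]
Then \eqref{sys} is solved by $\Delta=0$, $k=|j|/(p-q)$ and $c(x)=\mu(x)-k/\bar\lambda>0$. The forcing is $\phi(x,x+1)=0$ for $j>0$ and $\phi(x,x+1)=\log(q/p)$ for $j<0$. All states are condensed. We find $\caD=(p^N-q^N)^2$ and $\caT=(p^N-q^N)/(p-q)$.

For the start with stationary age, $A=1$ and $B=1/\bar\lambda$. A path that returns to $a$ after $J=Tj$ net turns therefore has
\[
 P_T^{aa}(T\mu,J)\sim\frac{1}{\bar\lambda(p-q)}\Bigl(1+\frac{2\bar\lambda c(a)}{\alpha k}\Bigr)
 \Bigl(\frac qp\Bigr)^{N\max(-J,0)}\prod_x\bigl[Tk\,Q(Tc(x))\bigr]
\]
For $j>0$ the rate function vanishes on this whole region, as expected from \cite{lmz,mz}. The formula shows that the density decays there like $T^{-N\alpha}$, up to a slowly varying factor, and it gives the full dependence on $\mu$ and $j$.

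\appendix

\section{More on sums of waiting times}

We prove (i)--(iv) at a fixed state $x$. The methods, Fourier inversion and truncation followed by tilting, are classical; see \cite{nag,dds}. We give the arguments because we need densities, several types of summands, and boundary variables with heavier tails.

\subsection{Gaussian sums}

For $x\notin\caS$ the bulk densities are uniformly bounded in $L^\nu$, so a convolution of a fixed number $n_0$ of them is bounded. All bulk and boundary densities are uniformly bounded on $[1,\infty)$. If $n(x)<n_0$, one of the variables must exceed $1$ when their sum is $T\mu(x)$. In either case $h_x(n)\leq C$, which gives (i).

Let $x\notin\caC$. Along our sequence the $f_{xy}$ converge in $L^1$, together with their first two moments, by dominated convergence. Their characteristic functions therefore obey
\[
 |\hat f_{xy}(\omega)|\leq e^{-\min(\omega^2,1)/C},\qquad
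 \int|\hat f_{xy}|^{\nu/(\nu-1)}\,\id\omega\leq C
\]
the second bound being the Hausdorff--Young inequality. For central $n$, Fourier inversion bounds the density of the sum by $CT^{-1/2}$ everywhere. This is (ii).

The boundary variables are tight, and $T\mu(x)-\sum_yn(x,y)m(x,y)=-\sqrt T\zeta(x)$. After rescaling $\omega$ by $\sqrt T$, the central limit theorem and dominated convergence in the inversion integral give (iii). The configurations in which some variable exceeds $\delta T$ contribute $o(T^{-1/2})$. Indeed, that event has probability $o(1)$, while the sum of the other variables still has density at most $CT^{-1/2}$.

If $x$ is fluid, we may tilt all variables further by $e^{\eta t}$ with $|\eta|\leq\eta_0$, and the above density bounds remain uniform. This extracts a factor at most $C\exp[\eta\sqrt T\zeta(x)+C\eta^2|n|]$. Choose $\eta=-\sqrt T\zeta(x)/C'(|n|+T)$. For large $C'$ this is admissible and gives (iv).

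\subsection{One long sojourn}\label{a2}

Let $x\in\caC\setminus\caS$, and drop $x$ from $g$, $r$, $\alpha$ and $c$. Choose $\beta\in(\beta(x),1/2)$ and $t_0$ such that, on $[t_0,\infty)$, $g$ is positive and increasing and $tg'\leq\beta g$. Then $g(t)/t^\beta$ is nonincreasing, and $G:=g(T)=O(T^\beta)$.

By \eqref{tail} and \eqref{surv}, the bulk densities are $(\gamma_y+o(1))r(t)$ with $\gamma_y=\kappa(x,y)e^{\phi(x,y)}/p^*(x,y)$. Each boundary density is $(\gamma+o(1))\,t\,r(t)$ for some $\gamma\geq0$. Let $\Gamma$ be the sum of these $\gamma$. For central $n$ put
\[
 s=T\mu(x)-\sum_yn(x,y)m(x,y)=Tc-\sqrt T\zeta(x)\in[Tc/2,T]
\]
We show that, uniformly,
\begin{equation}\label{big}
 h_x(n)=r(s)\Bigl[\sum_yn(x,y)\gamma_y+s\Gamma+o(T)\Bigr]
\end{equation}
Since $|\log r(s)-\log r(Tc)|\leq CT^{\beta-1/2}|z|$ and $\sum_yk(x,y)\gamma_y+c\Gamma=w_{a'}(x)$, this implies (ii) and (iii).

Let $\eta=KG/T$ with $K\geq4/c$, and call a variable \emph{long} if it exceeds $\delta T$. For $t_0\leq t\leq\delta T$,
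\begin{equation}\label{small}
 \eta t\leq K(t/T)^{1-\beta}g(t)\leq K\delta^{1-\beta}g(t)
\end{equation}
Take $\delta<c/4$ small. Then on this interval $e^{\eta t}r(t)\leq Ct^{-2-\epsilon_1}$ for some $\epsilon_1\in(0,1)$, and if $\alpha=\infty$ the same holds with any power. Hence $\bbE[e^{\eta X};X\leq\delta T]\leq C$ for a boundary variable. For a bulk variable,
\[
 \bbE[e^{\eta X};X\leq\delta T]\leq1+\eta\,\bbE X+\eta^2\,\bbE[X^2e^{\eta X};X\leq\delta T]
 \leq e^{\eta\bbE X+o(1/T)}
\]
Indeed, the quadratic term is $O(T^{-1-\epsilon_1}\log^2T)$ if $\alpha<\infty$, and $O(T^{2\beta-2})$ if $\alpha=\infty$.

Given the set of long variables, let $W$ be the sum of the others minus $\sum_yn(x,y)m(x,y)$. Let $\bbE'$ denote expectation restricted to the event that none of these others is long. We have shown that
\begin{equation}\label{mgf}
 \bbE'e^{\eta W}\leq C
\end{equation}
For $0\leq\xi\leq s-t_0$ we have $g(s-\xi)\geq g(s)(1-\xi/s)$, and $g(s)/s\leq\eta/2$. Therefore
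\begin{equation}\label{dom}
 r(s-W)\leq r(s)\,(1+e^{\eta W/2})\qquad\text{whenever }s-W>\delta T
\end{equation}
We now distinguish three cases.

\emph{No long variable.} The tilted truncated densities are bounded in $L^1\cap L^\nu$, so $n_0$ of them have a bounded convolution. With \eqref{mgf} for the rest, the contribution is at most $Ce^{-\eta s}\leq Ce^{-2G}=o(r(s))$.

\emph{One long variable.} If it has density $f$, it contributes $\bbE'[f(s-W);s-W>\delta T]$. The restricting event has probability tending to one. If $\alpha<\infty$, then $W=o(T)$ in probability and $tg'$ is bounded. If $\alpha=\infty$, then $W=O(\sqrt T)$ in probability and $g'(t)=O(t^{\beta-1})$. In both cases $r(s-W)/r(s)\to1$ in probability. This ratio is uniformly integrable by \eqref{mgf} and \eqref{dom}, and $s-W\leq T$. A bulk variable thus contributes $(\gamma_y+o(1))r(s)$, and a boundary variable $(\gamma+o(1))\,s\,r(s)$. Their sum is the right-hand side of \eqref{big}.

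\emph{Several long variables.} Their number $i\geq2$ is at most $1/\delta$, and their lengths $t_\ell$ add up to $t=s-W\leq T$. Choosing them costs a factor $CT$ for each bulk variable, and a boundary density is at most $CTr$. The integration over the lengths costs $T^{i-1}$. The contribution is therefore at most $CT^{2i-1}\bbE'\sup\prod_\ell r(t_\ell)$. We claim that, uniformly,
\begin{equation}\label{many}
 T^{2i-2}\prod_\ell r(t_\ell)=o(r(t))
\end{equation}
For $\alpha<\infty$, all of $r(t_\ell)$ and $r(t)$ are comparable to $r(T)$, and $T^2r(T)\to0$. For $\alpha=\infty$, use $t_\ell/t\leq1-\delta$ to get
\[
 \sum_\ell g(t_\ell)\geq g(t)\sum_\ell(t_\ell/t)^\beta\geq(1-\delta)^{\beta-1}g(t)
\]
and note that $g(t)/\log T\to\infty$. By \eqref{mgf}, \eqref{dom} and \eqref{many}, the contribution is $o(Tr(s))$. This proves \eqref{big}.

\subsection{The shifted saddle}\label{a3}

Let $x\in\caS$, so that $\alpha=\infty$, and now take $\beta\in(\beta(x),1)$. The bounds \eqref{small} and \eqref{many} did not use $\beta<1/2$. Put $s_T=Tc_T$, $u=g'(s_T)$ and $\psi(t)=e^{ut}r(t)$. Choose $K$ large, so that in particular $u\leq KG/T$, and then $\delta<c/4$ with $2K\delta^{1-\beta}\leq1/2$.

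Each normalized factor is $(1+o(1))e^{ut}$ times its unshifted version, with $o(1)$ independent of $t$. Since $u\to0$, (i) follows from the bound $h_x\leq C$ for the unshifted factors. For $t>\delta T$ the bulk factors are $(\gamma_y+o(1))\psi(t)$. The boundary factors are $o(t)\psi(t)$, because $\iota(x)=0$.

For $t_0\leq t\leq T$,
\begin{equation}\label{flat}
 |\log\psi(t)-\log\psi(s_T)|\leq C_1G\,(t-s_T)^2/T^2
\end{equation}
with $C_1$ independent of $K$ and $\delta$. For $t\geq s_T/2$ this is Taylor's formula, since $(\log\psi)'(s_T)=0$. For $t<s_T/2$ the left-hand side is $O(G)$.

Define $s$ and $W$ as in Appendix \ref{a2}, with the variables that are not long drawn from the truncated shifted densities. These are probability densities with means $m(x,y)$ in the bulk, and $|s-s_T|\leq C\sqrt T|z|$. By \eqref{small}, $\bbE e^{\eta W}\leq Ce^{C\eta^2T}$ for $|\eta|\leq KG/T$. Chernoff's bound gives
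\[
 \bbP[|W|>\xi]\leq C\exp\bigl[-\min\{\xi^2/CT,\;KG\xi/2T\}\bigr]
\]
Only $|W|\leq T$ contributes to $h_x(n)$. On that event $V=GW^2/T^2$ has, for large $T$, the tail bound $\bbP[V>\xi,\,|W|\leq T]\leq Ce^{-K\xi/2}$. Also $V\to0$ in probability. For $K>8C_1$ the variables $e^{2C_1V}\one_{|W|\leq T}$ are thus bounded in $L^2$. By \eqref{flat},
\[
 |\log\psi(s-W)-\log\psi(s_T)|\leq2C_1V+CG|z|^2/T
\]
and $G/T\to0$.

The terms with one long variable therefore sum to at most $CT\psi(s_T)e^{o(1)|z|^2}$. For bounded $z$ they sum to $(1+o(1))Tk(x)\kappa^*(x)\psi(s_T)$. The terms with several long variables are smaller than this upper bound by a factor $o(1)$, by \eqref{many} and $\prod_\ell e^{ut_\ell}=e^{ut}$. The term with none is at most $Ce^{-\eta s+C\eta^2T}$ with $\eta=KG/T$. Since $\eta^2T=o(G)$ and $\psi(s_T)\geq e^{-G}$, it is $o(\psi(s_T))$ for large $K$. This proves (ii) and (iii).

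\begin{thebibliography}{99}
\bibitem{mnw} C.~Maes, K.~Neto\v{c}n\'y and B.~Wynants, Dynamical fluctuations for semi-Markov processes, J. Phys. A {\bf 42}, 365002 (2009); arXiv:0905.4897.
\bibitem{lmz} R.~Lefevere, M.~Mariani and L.~Zambotti, Large deviations for renewal processes, arXiv:1009.2659.
\bibitem{mz} M.~Mariani and L.~Zambotti, Large deviations for the empirical measure of heavy tailed Markov renewal processes, arXiv:1203.5930.
\bibitem{fag} A.~Faggionato, Large deviation principles and fluctuation theorems for currents in semi-Markov processes, arXiv:1709.05653.
\bibitem{sk} Y.~Sughiyama and T.~J.~Kobayashi, The explicit form of the rate function for semi-Markov processes and its contractions, arXiv:1709.04600.
\bibitem{ped} A pedestrian's approach to large deviations in semi-Markov processes with an application to entropy production, arXiv:2509.15077.
\bibitem{jjw} C.~Jia, D.~Jiang and B.~Wu, Large deviations for the empirical measure and empirical flow of Markov renewal processes with a countable state space, arXiv:2210.14454.
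\bibitem{chi} Z.~Chi, Uniform convergence of exact large deviations for renewal reward processes, arXiv:0707.4596.
\bibitem{bm} A.~A.~Borovkov and A.~A.~Mogulskii, Integro-local limit theorems for compound renewal processes under Cram\'er's condition I, II, Siberian Math. J. {\bf 59}, 383 and 578 (2018).
\bibitem{lmpy} A.~Logachov, A.~Mogulskii, E.~Prokopenko and A.~Yambartsev, Local theorems for (multidimensional) additive functionals of semi-Markov chains, Stoch. Proc. Appl. {\bf 137}, 149 (2021).
\bibitem{pol} M.~Polettini, BEST statistics of Markovian fluxes: a tale of Eulerian tours and Fermionic ghosts, arXiv:1503.03045.
\bibitem{hkst} R.~Huang, D.~Kious, V.~Sidoravicius and P.~Tarr\`es, Explicit formula for the density of local times of Markov jump processes, arXiv:1803.06930.
\bibitem{nag} A.~V.~Nagaev, Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold I, II, Theory Probab. Appl. {\bf 14}, 51 and 193 (1969).
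\bibitem{dds} D.~Denisov, A.~B.~Dieker and V.~Shneer, Large deviations for random walks under subexponentiality: the big-jump domain, Ann. Probab. {\bf 36}, 1946 (2008).
\bibitem{ber} Q.~Berger, Strong renewal theorems and local large deviations for multivariate random walks and renewals, Electron. J. Probab. {\bf 24}, no.~46 (2019).
\bibitem{emz} M.~R.~Evans, S.~N.~Majumdar and R.~K.~P.~Zia, Canonical analysis of condensation in factorised steady states, J. Stat. Phys. {\bf 123}, 357 (2006).
\bibitem{wsdb} W.~Wang, J.~H.~P.~Schulz, W.~Deng and E.~Barkai, Renewal theory with fat tailed distributed sojourn times: typical versus rare, arXiv:1809.05856.
\bibitem{hln} H.~Horii, R.~Lefevere and T.~Nemoto, Large-time asymptotic of heavy tailed renewal processes, arXiv:2106.03182.
\bibitem{gsms} M.~Gu\'eneau, T.~Schorlepp, S.~N.~Majumdar and G.~Schehr, Large deviations in switching diffusion: dynamical condensation and diffusivity BBP transition, arXiv:2610.25072.
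\bibitem{whi} P.~Whittle, Some distribution and moment formulae for the Markov chain, J. Roy. Statist. Soc. B {\bf 17}, 235 (1955).
\bibitem{roc} R.~T.~Rockafellar, \emph{Convex Analysis} (Princeton University Press, 1970).
\end{thebibliography}

\end{document}
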